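\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large rainbow matchings and the total color degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(G)$ be the sum of the color degrees in an edge-colored graph $G$ on $n$ vertices. Kritschgau conjectured that $D(G)\ge 2kn$ forces a rainbow matching of size $k$, and Zhou proved this for $n\ge 4k-4$. We find the exact threshold for all $k\le n/2$, once $n$ exceeds an absolute constant: the largest value of $D(G)$ without a rainbow matching of size $k$ is twice the Erd\H{o}s--Gallai number $\ex(n,kK_2)$. In particular, the conjecture holds for all sufficiently large graphs, with ``more than $(2k-2)n$'' in place of ``at least $2kn$''.
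\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices with an edge coloring, not necessarily proper. A matching is \emph{rainbow} if its edges have distinct colors. The \emph{color degree} of a vertex is the number of distinct colors on the edges containing it, and the \emph{total color degree} $D(G)$ is the sum of all color degrees.

How large can $D(G)$ be if there is no rainbow matching of size $k$? By the theorem of Erd\H{o}s and Gallai \cite{EG}, for $n\ge 2k$ the largest number of edges in a graph with no matching of size $k$ is
\[
\ex(n,kK_2)=\max\left\{\binom{2k-1}{2},\ \binom{k-1}{2}+(k-1)(n-k+1)\right\}.
\]
The two terms come from a clique on $2k-1$ vertices, and from $k-1$ vertices joined to everything. Coloring these graphs properly shows that $D(G)$ can reach $2\ex(n,kK_2)$. Sometimes it can be larger: a properly $3$-colored $K_4$ has $D=12$ and no rainbow matching of size $2$, while $\ex(4,2K_2)=3$.

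For the minimum color degree, LeSaulnier, Stocker, Wenger and West \cite{LSWW} showed that $2k$ forces a rainbow matching of size $k$. Kostochka and Yancey \cite{KY} lowered this to $2k-1$ for $k\ge3$, proving a conjecture of Wang and Li \cite{WL}. Ferrara asked whether the minimum can be replaced by the average, and Kritschgau conjectured that it can:

\begin{conjecture}\label{conj} \cite{Kr}
If $D(G)\ge 2kn$, then $G$ has a rainbow matching of size $k$.
\end{conjecture}

This was proved in \cite{Kr} for triangle-free graphs, for $C_4$-free graphs, for proper colorings with $n\ge 8k$, and for all colorings when $n$ is at least of order $k^2$. Zhou \cite{Zh} showed that $D(G)\ge(2k-1)n$ suffices when $n\ge 4k-4$, the colored $K_4$ above being the only exception. For proper colorings the extremal problem asks for the rainbow Tur\'an number of a matching. Johnston, Palmer and Sarkar \cite{JPS} showed that it equals $\ex(n,kK_2)$ when $n$ is large in terms of $k$, and by a theorem of Huang, Li and Wang \cite{HLW} it is enough that $n\ge 12k$.

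These results do not cover general graphs in which the matching has to use most of the vertices. Our theorem needs no relation between $n$ and $k$ beyond $n\ge 2k$.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $1\le k\le n/2$. Every edge-colored graph $G$ on $n$ vertices with
\[
D(G)>2\ex(n,kK_2)
\]
has a rainbow matching of size $k$.
\end{theorem}

By the examples above, the bound is sharp for every such $n$ and $k$. An average color degree greater than $2k-2$ implies $n\ge 2k$, and then $\ex(n,kK_2)\le(k-1)n$. Hence:

\begin{corollary}\label{cor}
Let $n\ge n_0$.
\begin{enumerate}
\item Every edge-colored graph on $n$ vertices with average color degree greater than $2k-2$ has a rainbow matching of size $k$.
\item For all $k\le n/2$, the largest number of edges in a properly edge-colored graph on $n$ vertices with no rainbow matching of size $k$ is $\ex(n,kK_2)$.
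\end{enumerate}
\end{corollary}

We do not estimate $n_0$. Thus Conjecture~\ref{conj} is left open for finitely many pairs $(n,k)$, all with $n<n_0$ and $2k<n<4k-4$.

\section{Proof of Theorem~\ref{main}}

We rely on three known results. In the first two the matchings need not be disjoint or distinct. The first is Drisko's theorem \cite{Dr}, in the form given by Aharoni and Berger \cite{AB}.

\begin{proposition}\label{drisko}
Given $2s-1$ matchings of size $s$ in a bipartite graph, there are $s$ disjoint edges taken from $s$ different members of the family.
\end{proposition}

The second is due to Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS}.

\begin{proposition}\label{mps}
Let $\eps>0$ and let $s$ be sufficiently large. Given $s$ matchings of size at least $(1+\eps)s$ in a bipartite graph, one can choose an edge from each so that the chosen edges are disjoint.
\end{proposition}

The third is Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem \cite{Ka}.

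\begin{proposition}\label{kahn}
For every $\eta>0$ there is $\delta>0$ with the following property. Suppose that a hypergraph with edges of size at most $3$ has a fractional matching of total weight $T$, in which the edges containing any two given vertices weigh at most $\delta$ in total. Then it has a matching of size at least $(1-\eta)T$.
\end{proposition}

\begin{notation}
For each vertex $v$ and each color appearing at $v$, fix one edge $vw$ of this color. We call the ordered pair $(v,w)$ an \emph{arc}, with \emph{tail} $v$ and \emph{head} $w$. There are exactly $D(G)$ arcs. For $m\ge0$ we write
\[
f(n,m)=\max\{2m(2m+1),\ m(2n-m-1)\},
\]
so that $2\ex(n,kK_2)=f(n,k-1)$.
\end{notation}

The arcs leaving a vertex have distinct heads and distinct colors, so they can be viewed as a matching in a bipartite graph between vertices and colors. If we take such matchings for the vertices of a set $X$, using only arcs that end outside $X$, then disjoint representatives form a rainbow matching of $G$. This is how Propositions~\ref{drisko} and~\ref{mps} will be applied. Also, counting the arcs that meet a vertex set $S$ gives
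\begin{equation}\label{delete}
D(G)\le |S|(2n-|S|-1)+D(G-S).
\end{equation}

The next two propositions deal with the case that $n$ is much larger than $k$.

\begin{proposition}\label{few}
Let $j\ge0$ be an integer and let $W$ be a set of more than $24j$ vertices, each of color degree greater than $3j/2$. Then there is a rainbow matching of $j+1$ edges, all meeting $W$.
\end{proposition}

\begin{proof}
Keep exactly $d=\lfloor 3j/2\rfloor+1$ arcs leaving each vertex of $W$. Form $X\subseteq W$ by including each vertex independently with probability $1/6$. Call $v\in X$ good if at least $j+1$ of its kept arcs end outside $X$. If $v\in X$ is not good, then at least $d-j\ge d/3$ of them end in $X$. By Markov's inequality this has probability at most $1/2$, given that $v\in X$. The expected number of good vertices is therefore at least $|W|/12>2j$. Choose $X$ with at least $2j+1$ good vertices and apply Proposition~\ref{drisko}.
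\end{proof}

\begin{proposition}\label{sparse}
If $n\ge 76m$ and $G$ has no rainbow matching of size $m+1$, then $D(G)\le m(2n-m-1)$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that a vertex $v$ has color degree greater than $3m$. Any rainbow matching of size $m$ in $G-v$ could be extended by an arc leaving $v$, so there is none. By \eqref{delete} and induction,
\[
D(G)\le 2(n-1)+(m-1)(2n-m-2)=m(2n-m-1).
\]
Otherwise all color degrees are at most $3m$, and by Proposition~\ref{few} at most $24m$ of them exceed $3m/2$. Hence
\[
D(G)\le \tfrac32mn+36m^2\le 2mn-2m^2\le m(2n-m-1).\qedhere
\]
\end{proof}

We next treat graphs that are almost complete and almost properly colored. The proof frees the color needed for an augmentation by first making a cyclic exchange. For other exchange arguments of this type see \cite{AKZ,WF}.

\begin{proposition}\label{dense}
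Let $\eps=10^{-10}$ and let $N$ be sufficiently large. An edge-colored graph on $N$ vertices with all color degrees at least $(1-\eps)N$ has a rainbow matching of size $\lfloor N/2\rfloor$.
\end{proposition}

\begin{proof}
The assumption implies that each color appears at most $\eps N$ times at each vertex. Let $M$ be a largest rainbow matching, and suppose that it misses two vertices $p,q$. A color is \emph{free} if it does not appear in $M$. For $v\in V(M)$, let $v'$ be the vertex matched to $v$.

The arcs of free colors leaving $p$ or $q$ all end in $V(M)$. Let $X$ be the set of $x\in V(M)$ such that $(p,x')$ is an arc of a free color, and call this color $\alpha(x)$. Define $Y$ and $\beta(y)$ in the same way for $q$. Both $\alpha$ and $\beta$ are injective, and
\[
|X|,|Y|\ge(1-\eps)N-|M|\ge N/3.
\]
Call $(x,y)\in X\times Y$ \emph{clean} if $y\notin\{x,x'\}$, the pair $(x,y)$ is an arc, and the color of $xy$, $\alpha(x)$ and $\beta(y)$ are three distinct colors. For a clean pair, $p\,x'x\,y\,y'q$ is an augmenting path. By maximality, the color of $xy$ then appears in $M$ on an edge other than $xx'$ and $yy'$.

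There are at most $2N$ pairs with $y\in\{x,x'\}$, and at most $\eps N^2$ other pairs that are not arcs. There are at most $N$ pairs with $\alpha(x)=\beta(y)$, at most $N$ arcs $(x,y)$ of color $\alpha(x)$, and at most $\eps N^2$ arcs $(x,y)$ of color $\beta(y)$. So at most $3\eps N^2$ pairs are not clean. We can therefore fix $x\in X$ that forms clean pairs with at least $|Y|-9\eps N\ge(\frac12-10\eps)N$ vertices $y$. These arcs have distinct colors. Let $M^*$ be the set of edges of $M$ that carry one of these colors. For $e\in M^*$, let $(x,y_e)$ be the clean pair with the color of $e$. Then $x,y_e\notin e$, and $|V(M^*)|\ge(1-20\eps)N$.

Define a loopless digraph on $V(M^*)$ by writing $v\to w$ if $(v,w')$ is an arc whose color is free and different from $\alpha(x)$. Every out-degree is at least $(\frac12-21\eps)N-1\ge N/3$. Choose $v_1,\ldots,v_{100}\in V(M^*)$ uniformly and independently, and put $e_i=v_iv_i'$. With probability greater than $1/2$, every $v_i$ has at least two out-neighbors among the other $99$ choices. Consider the following events, where $i\ne j$ and $g\ne h$:
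\begin{enumerate}
\item $e_i=e_j$;
\item $y_{e_i}\in e_j$;
\item $v_iv_j'$ is an edge of color $\beta(y_{e_l})$;
\item $v_iv_j'$ and $v_gv_h'$ are edges of the same color, where $\{i,j\}\ne\{g,h\}$.
\end{enumerate}
Each has probability at most $2\eps$. For (3) and (4), expose last an index of $\{i,j\}$ that differs from $l$, respectively lies outside $\{g,h\}$, and use the bound on the multiplicity of a color at a vertex. There are fewer than $2\cdot100^4$ events, so there is an outcome in which none occurs and all out-degrees in the sample are at least two.

The last vertex of a longest directed path in this sample has two out-neighbors on the path. So there is a directed cycle of length $\ell\ge3$, say $v_1\to\cdots\to v_\ell\to v_1$. Replace $e_1,\ldots,e_\ell$ in $M$ by $v_1v_2',\ldots,v_\ell v_1'$. The result is a rainbow matching on $V(M)$ that does not use the color of $e_1$. With $y=y_{e_1}$, it still contains $xx'$ and $yy'$, and it uses neither $\alpha(x)$ nor $\beta(y)$. Augmenting it along $p\,x'x\,y\,y'q$ gives a rainbow matching larger than $M$, a contradiction.
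\end{proof}

The last preparatory step removes the colors from the problem, up to a small error. Each color appears on at most $n$ arcs, so giving every arc weight $1/n$ never overloads a color. Large monochromatic stars prevent a direct use of Proposition~\ref{kahn}. We handle them by a variant of the bounded-dependence matching algorithm of Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP}, who introduced it to prove the asymptotic form of Stein's conjecture.

\begin{proposition}\label{round}
Let $\eta>0$ and let $n$ be sufficiently large. If $H$ is a set of arcs such that every vertex is an end of at most $n$ arcs of $H$, then $G$ has a rainbow matching of size at least $|H|/n-11\eta n$.
\end{proposition}

\begin{proof}
We may assume that $1/\eta$ is an integer greater than $10$. Vertices and colors will both be called \emph{elements}. An arc involves three elements, and each element is involved in at most $n$ arcs of $H$. A \emph{star} is the set of all arcs of $H$ with a given head and a given color.

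For each positive multiple $K$ of $1/\eta$, let $\gamma(K)>0$ be sufficiently small in terms of $\eta$ and $K$, as required below. Choose $1/\eta$ values of $K$, independent of $n$, for which the intervals $\bigl(\gamma(K)n,\,2n/(\eta K)\bigr)$ are pairwise disjoint. For one of these values, the stars with size in the interval contain at most $\eta n^2$ arcs. Fix this $K$, put $\gamma=\gamma(K)$, and discard those arcs. Arcs in stars of size at most $\gamma n$ are \emph{light}. Split every other remaining star into \emph{bundles} of exactly $t=\lceil n/K\rceil$ arcs, discarding the remainder. This loses at most $\eta n^2$ further arcs.

Let $\Gamma$ be the bipartite multigraph on the elements in which each bundle is an edge joining its head to its color. The degree $k_z$ of an element $z$ in $\Gamma$ is at most $K$, and $\Gamma$ has at most $Kn$ edges. Put $K'=(1+\eta)K$. By K\H{o}nig's theorem, the edges of $\Gamma$ can be partitioned into matchings $N_1,\ldots,N_{K'}$, some possibly empty.

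We construct random matchings $R_0=\emptyset,R_1,\ldots,R_{K'}$ of $\Gamma$, using parameters $\theta$ and $L$. The union $R_{i-1}\cup N_i$ consists of paths and even cycles. Delete each of its edges independently with probability $\theta$, and then delete every component with more than $L$ edges. In each remaining component, independently, keep the edges of $N_i$ with probability $1/i$ and the edges of $R_{i-1}$ otherwise. The kept edges form $R_i$. Put $R=R_{K'}$.

In each round, a given edge is lost in the two deletions with probability at most $\theta+2(1-\theta)^{\lfloor L/2\rfloor}$. Since $\frac1i\prod_{l=i+1}^{K'}(1-\frac1l)=\frac1{K'}$, we can choose $\theta$ and $L$, depending only on $\eta$ and $K$, so that every bundle lies in $R$ with probability between $(1-\eta)/K'$ and $1/K'$. The random choices can be made from independent labels on the edges of $\Gamma$, each component using the label of its first edge in a fixed order. Whether an edge lies in $R$ then depends only on labels within distance $K'(L+1)$ of it.

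A bundle is \emph{available} if it lies in $R$, and an element is \emph{available} if $R$ does not cover it. Let $p_z$ be the probability that $z$ is available. Then $p_z\ge(1-\eta)/K'$ for a bundle, and $p_z\ge1-k_z/K'\ge1/K'$ for an element. The \emph{parts} of a light arc are its three elements, and the \emph{parts} of a bundled arc are its tail and its bundle. Any two distinct parts belong together to at most $\gamma n+2$ arcs.

Call two parts \emph{close} if their availabilities depend on a common label. A part is close to at most $\Lambda=\Lambda(\eta,K)$ others, and at most $3Kn$ parts depend on any label at all. Hence at most $3Kn\Lambda(\gamma n+2)\le\eta n^2$ arcs have two close parts. Discard these, and let $H'$ be the set of arcs still left. Thus $|H'|\ge|H|-3\eta n^2$, and the parts of an arc in $H'$ are available independently.

Put $n'=K't$, so that $n\le n'\le(1+2\eta)n$, and put $Q=(2K')^3$. Give $e\in H'$ the weight
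\[
\omega(e)=\frac{(1-\eta)^2}{n'\prod_{z\text{ a part of }e}p_z}\le\frac Qn.
\]
For a part $z$, let $X_z$ be the total weight of the arcs of $H'$ that have $z$ as a part and whose other parts are all available. If $z$ is a part of $d_z$ arcs of $H'$, then $\mathbb E X_z=(1-\eta)^2d_z/(n'p_z)$. For a bundle we have $d_z\le t$ and $n'p_z\ge(1-\eta)t$. For an element we have $d_z\le n-k_zt\le n'p_z$. In both cases $\mathbb EX_z\le1-\eta$.

The variable $X_z$ is a sum of at most $n$ terms, each at most $Q/n$. Each term is independent of all but at most $2(\Lambda+1)(\gamma n+2)$ of the terms. By Chebyshev's inequality and the choice of $\gamma$,
\[
\mathbb P(X_z>1)\le\frac{2(\Lambda+1)(\gamma n+2)Q^2}{\eta^2n}\le\frac\eta Q.
\]
Keep the arcs of $H'$ all of whose parts $z$ are available and satisfy $X_z\le1$. Their expected total weight is at least
\[
|H'|\left(\frac{(1-\eta)^2}{n'}-\frac{3\eta}{n}\right)\ge(1-7\eta)\frac{|H'|}{n}.
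\]
Fix an outcome with at least this weight, and regard each kept arc as the set of its parts. Then $\omega$ is a fractional matching in which every pair of parts has weight at most $(\gamma n+2)Q/n$. Proposition~\ref{kahn} gives at least $(1-8\eta)|H'|/n\ge|H|/n-11\eta n$ kept arcs with pairwise disjoint sets of parts. Available bundles share no head or color with each other, and their heads and colors are not available. Hence these arcs form a rainbow matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem is false. Then there is a sequence of graphs $G$, with $n\to\infty$, and of integers $m$, such that $G$ has no rainbow matching of size $m+1$ and
\begin{equation}\label{counter}
D(G)>f(n,m).
\end{equation}
Asymptotic notation refers to this sequence. As long as $2n\le5m+3$ we have $f(n,m)=2m(2m+1)$. So by adding isolated vertices we may assume that $n>5m/2$. By Proposition~\ref{sparse}, $n<76m$.

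\begin{notation}
For disjoint vertex sets $B,C$, let $e(C)$ be the number of arcs inside $C$, and let $e(B,C)$ be the number of arcs between $B$ and $C$, in either direction.
\end{notation}

\begin{claim}\label{cover}
There is a partition $V(G)=A\cup B\cup C$ such that
\[
n|A|+\tfrac12n|B|+e(C)+\tfrac12e(B,C)\le mn+o(n^2).
\]
\end{claim}

\begin{proof}
Assign weights in $[0,1]$ to the arcs so as to maximize their sum, subject to a total weight of at most $n$ at each vertex. An optimal extreme point has at most $n$ non-integral weights. Rounding these down and applying Proposition~\ref{round} shows that the optimum is at most $mn+o(n^2)$. By linear programming duality, there is $y:V(G)\to[0,1]$ with
\[
n\sum_vy_v+\sum_{\text{arcs }(v,w)}(1-y_v-y_w)_+\le mn+o(n^2).
\]
Choose $\tau\in(0,1)$ uniformly, and put $\hat y_v=\frac12\mathbf 1[y_v>\tau]+\frac12\mathbf 1[y_v>1-\tau]$. Then $\mathbb E\hat y_v=y_v$, and
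\[
(1-\hat y_v-\hat y_w)_+\le\tfrac12\mathbf 1[y_v\le\tau\le1-y_w]+\tfrac12\mathbf 1[y_w\le\tau\le1-y_v].
\]
The right side has expectation $(1-y_v-y_w)_+$. So for some $\tau$ we may replace $y$ by $\hat y$. Let $A,B,C$ be the sets on which $\hat y$ equals $1,\frac12,0$, respectively.
\end{proof}

Passing to a subsequence, we may assume that
\[
\frac mn\to\mu,\qquad\frac{|A|}n\to a,\qquad\frac{|B|}n\to b,\qquad\frac{e(C)+\frac12e(B,C)}{n^2}\to z.
\]
Here $\frac1{76}\le\mu\le\frac25$, and $a+\frac b2+z\le\mu$ by Claim~\ref{cover}.

\begin{claim}\label{cases}
One of the following holds:
\begin{enumerate}
\item $a=\mu$ and $b=z=0$;
\item $\mu=\frac25$, $b=\frac45$ and $a=z=0$.
\end{enumerate}
\end{claim}

\begin{proof}
Count separately the arcs that meet $A$, the arcs inside $B$, and the rest. Using \eqref{counter} and $e(B,C)\le2|B||C|$, we get
\[
2\mu-\mu^2\le2a-a^2+b^2+\min\{2z,\ z+b(1-a-b)\}.
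\]
Put $\rho=\mu-a$. Then $0\le b\le2\rho$ and $z\le\rho-\frac b2$, so
\begin{equation}\label{two}
\rho(2-a-\mu)\le\min\left\{b^2-b+2\rho,\ \ \rho+b\left(\tfrac12-a\right)\right\}.
\end{equation}
If $\rho=0$ then (1) holds, so assume that $\rho>0$.

If $b\le\rho$, the second expression in the minimum is at most $\rho(\frac32-a)$. This contradicts \eqref{two}, since $\mu<\frac12$. Hence $\rho<b\le2\rho$. The first expression is convex in $b$. At $b=\rho$ it equals $\rho(1+\mu-a)$, which is less than the left side of \eqref{two}. At $b=2\rho$ it equals $4\rho^2$, and the inequality $4\rho\le2-a-\mu$ is equivalent to $5\mu\le2+3a$. This holds, with equality only for $\mu=\frac25$ and $a=0$. So \eqref{two} forces these values, together with $b=2\rho=\frac45$ and $z=0$.
\end{proof}

In Case (1), only $o(n^2)$ arcs miss $A$. By \eqref{counter}, all but $o(n^2)$ of the ordered pairs that meet $A$ are therefore arcs. So there is a set $A'\subseteq A$ of size $m-m'$, with $0\le m'=o(n)$, in which every vertex has color degree $n-o(n)$.

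\begin{claim}\label{split}
$G-A'$ has no rainbow matching of size $m'+1$.
\end{claim}

\begin{proof}
Suppose that $M'$ is such a matching. Each vertex of $A'$ is the tail of at least
\[
n-|A'|-3(m'+1)-o(n)\ge\tfrac32m-o(n)\ge1.4|A'|
\]
arcs that end outside $A'\cup V(M')$ and have colors not used in $M'$. By Proposition~\ref{mps}, we can choose one such arc for each vertex of $A'$, with distinct heads and distinct colors. Together with $M'$ they form a rainbow matching of size $m+1$, a contradiction.
\end{proof}

The graph $G-A'$ has more than $3m/2\ge76m'$ vertices. By Claim~\ref{split}, Proposition~\ref{sparse} and \eqref{delete},
\[
D(G)\le|A'|(2n-|A'|-1)+m'\bigl(2(n-|A'|)-m'-1\bigr)=m(2n-m-1),
\]
contradicting \eqref{counter}.

In Case (2), we have $n=(\frac52+o(1))m$, and only $o(n^2)$ arcs are not inside $B$. By \eqref{counter}, all but $o(n^2)$ of the ordered pairs in $B$ are arcs. So there is a set $B_0\subseteq B$ of size $(2+o(1))m$ in which every vertex sends arcs to all but $o(n)$ of the others. By Proposition~\ref{dense}, $|B_0|\le2m+1$. Put $j_0=2m+1-|B_0|$, so that $0\le j_0=o(n)$.

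\begin{claim}\label{outside}
No rainbow matching covers more than $j_0$ vertices outside $B_0$.
\end{claim}

\begin{proof}
Otherwise there is such a matching $M'$ with at most $j_0+1$ edges. Delete the vertices and the colors of $M'$ from $G[B_0]$. All color degrees remain $|B_0|-o(n)$, so Proposition~\ref{dense} applies to the remaining graph. It extends $M'$ to a rainbow matching of size $\lfloor|B_0\cup V(M')|/2\rfloor\ge m+1$, a contradiction.
\end{proof}

\begin{notation}
Let $B_1$ be the set of vertices outside $B_0$ with color degree greater than $3j_0$. Put $S=B_0\cup B_1$, $T=V(G)\setminus S$, $s=|S|$ and $j=j_0-|B_1|=2m+1-s$.
\end{notation}

\begin{claim}\label{low}
We have $j\ge0$, and no rainbow matching covers more than $j$ vertices of $T$.
\end{claim}

\begin{proof}
Suppose that a rainbow matching, possibly empty, covers $i$ vertices of $T$, where $i+|B_1|>j_0$. Remove its edges that miss $T$. As long as the matching covers at most $j_0$ vertices outside $B_0$, it has at most $j_0$ edges and it misses some vertex of $B_1$. This vertex is the tail of an arc that avoids the vertices and the colors of the matching, and we add that arc. Repeating this step contradicts Claim~\ref{outside}.
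\end{proof}

In particular, $s=(2+o(1))m$ and $|T|=(\frac12+o(1))m$.

\begin{claim}\label{count}
At most $(\frac{15}4+o(1))jm$ arcs meet $T$.
\end{claim}

\begin{proof}
By Proposition~\ref{drisko} and Claim~\ref{low}, at most $2j$ vertices of $S$ send more than $j$ arcs into $T$. So the number of arcs from $S$ to $T$ is at most
\[
js+2j|T|=(3+o(1))jm.
\]
By Proposition~\ref{few} and Claim~\ref{low}, at most $24j$ vertices of $T$ have color degree greater than $3j/2$, and none has color degree greater than $3j_0$. So the number of arcs with tail in $T$ is at most
\[
\tfrac32j|T|+72jj_0=\left(\tfrac34+o(1)\right)jm.\qedhere
\]
\end{proof}

Since $2s+j-1=(4+o(1))m$, Claim~\ref{count} gives
\[
D(G)\le s(s-1)+j(2s+j-1)=(s+j)(s+j-1)=2m(2m+1).
\]
This contradicts \eqref{counter}, and the theorem follows.
\end{proof}

\end{document}
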